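# A short proof of the existence of nonradial nodal solutions to the critical Poincaré–Sobolev equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manna and Manna proved that the critical Poincaré–Sobolev equation on hyperbolic space has at least $\lfloor N/4\rfloor$ nonradial sign-changing solutions when $N\ge4$ and $N(N-2)/4<\lambda<(N-1)^2/4$. We give a short, self-contained proof whose only compactness theorem, beyond weak compactness, is that of Rellich. The proof gives infinitely many such solutions, with unbounded energy, in every dimension $N\ge 4$.

## 1. Introduction

Let $q=2N/(N-2)$ and consider

$$
-\Delta_{\mathbb H^N}u-\lambda u=|u|^{q-2}u,\qquad u\in H^1(\mathbb H^N),\qquad \frac{N(N-2)}4<\lambda<\frac{(N-1)^2}4. \tag{1}
$$

**Known results.** Mancini and Sandeep [9] showed that for $N\geq4$ there is a positive solution, which is radial and unique up to isometry. For $N\ge7$, Bhakta and Sandeep [2] found a radial sign-changing solution, and Ganguly and Sandeep [7] found infinitely many. The main theorem of Manna and Manna [10, Theorem 1.1] states that for every $N\ge4$ there are at least $\lfloor N/4\rfloor$ distinct nonradial sign-changing solutions. To our knowledge, this is the best result on nonradial solutions of (1), and theirs is the only proof. (They also prove a separate nonexistence theorem for $\lambda>(N-1)^2/4$, which we do not discuss.)

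We prove the following statement, which contains their main theorem.

**Theorem.** *Let $N\ge4$ and $N(N-2)/4<\lambda<(N-1)^2/4$. Then (1) has weak solutions $u_k$, $k=4,5,\dots$, each of which changes sign and is not radial about any point, such that*

$$
\int_{\mathbb H^N}|u_k|^q\,dV\longrightarrow\infty\qquad(k\to\infty).
$$

*In particular, infinitely many of them are distinct even up to sign and isometries of $\mathbb H^N$.*

**What is new.** The infinite multiplicity appears to be new in every dimension, but our main purpose is a simpler proof. Like [10], we minimize a Sobolev quotient in a symmetry class that forces a change of sign.

The proof in [10] starts from an equivariant Euclidean extremal, supplied by a theorem of Clapp and Lopez Rios [5]. It obtains pointwise decay of the extremal and its gradient by a Kelvin transform and elliptic regularity. It then expands three integrals to get a strict inequality between two energy levels. Two separate concentration–compactness arguments follow, according to the fixed set of the group. Both use the Brezis–Lieb lemma, and the second also uses Ekeland's principle, Gromov's covering lemma and a dichotomy for orbits.

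We use none of these tools. Our proof rests on two elementary lemmas.

1. After a translation and a dilation, a minimizing sequence has a nonzero weak limit.
2. This limit cannot solve the Euclidean equation, because a truncation of it would have quotient below the infimum.

The limit must then solve the hyperbolic equation. We never need to know that a Euclidean extremal exists, or that the minimizing sequence converges strongly.

**Credit for ideas.** Our symmetry is a form of the pinwheel symmetry used for the Yamabe equation by Clapp, Faya and Saldaña [4]. Compactness from orbits of positive dimension was used by Ding [6], and summing local Sobolev inequalities is an argument of Lions [8]. The gain from the lower-order term is that of Brezis and Nirenberg [3]. That a sign-changing symmetry improves decay is a key observation of [10]. We obtain the decay we need from a weighted estimate in the manner of Agmon [1].

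## 2. Setting

Put $\mu=\lambda-N(N-2)/4\in(0,\frac14)$. Unmarked integrals and norms are Euclidean and taken over $\mathbb R^N$. Let $D=\{v\in L^q(\mathbb R^N):\nabla v\in L^2\}$. This is a Hilbert space with norm $\|\nabla v\|_2$ in which $C_c^\infty(\mathbb R^N)$ is dense, and Sobolev's inequality reads $S\|v\|_q^2\le\|\nabla v\|_2^2$ with $S>0$. Let $B$ be the open unit ball. We regard $H_0^1(B)$ as a subspace of $D$, extending by zero.

**Conformal form of the equation.** Let $\delta(x)=(1-|x|^2)/2$, so that $\mathbb H^N=(B,\delta^{-2}dx^2)$. For $v\in C_c^\infty(B)$, integration by parts gives

$$
0\le\int_B\Big|\nabla v+\frac{xv}{2\delta}\Big|^2=\int_B|\nabla v|^2-\int_B\frac{2N\delta+|x|^2}{4\delta^2}\,v^2 .
$$

Since $2N\delta+|x|^2\ge1$ in $B$, we obtain Hardy's inequality $\int_B\delta^{-2}v^2\le4\|\nabla v\|_2^2$ on $H_0^1(B)$. Hence

$$
Q(v):=\int_B\big(|\nabla v|^2-\mu\delta^{-2}v^2\big)\ge(1-4\mu)\|\nabla v\|_2^2,\qquad v\in H_0^1(B). \tag{2}
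$$

The standard substitution $u=\delta^{(N-2)/2}v$ identifies $H^1(\mathbb H^N)$ with $H_0^1(B)$ and preserves the $L^q$ norm. By the covariance of the conformal Laplacian, it turns the equation in (1) into

$$
-\Delta v-\mu\delta^{-2}v=|v|^{q-2}v. \tag{3}
$$

The two equations correspond in the same way in any conformal model of $\mathbb H^N$, with $\delta^{-2}dx^2$ denoting the metric of that model.

**The symmetry.** Write $x=(z,y)\in\mathbb C^2\times\mathbb R^{N-4}$ with $z=(z_1,z_2)$, and let $F=\{z=0\}$. If $N=4$, the variable $y$ is absent. For an integer $k\ge1$, consider the commuting orthogonal maps

$$
\rho_\theta x=(e^{i\theta}z_1,e^{i\theta}z_2,y),\qquad \sigma x=(e^{i\pi/k}z_1,z_2,y),
$$

and the closed subspaces

$$
X_k=\{v\in D:\ v\circ\rho_\theta=v\text{ for all }\theta,\ \ v\circ\sigma=-v\},\qquad Y_k=X_k\cap H_0^1(B).
$$

The space $Y_k$ is nonzero, since it contains $\operatorname{Re}\big((z_1\bar z_2)^k\big)$ times any radial function in $C_c^\infty(B)$. By (2) and Sobolev's inequality,

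$$
m_k:=\inf\{Q(v):v\in Y_k,\ \|v\|_q=1\}\in(0,\infty).
$$

Let $v\in X_k$ and write $z_1=se^{it}$. The Fourier series of $v$ in $t$ contains only frequencies that are odd multiples of $k$. So for almost every $(s,z_2,y)$,

$$
k^2\int_0^{2\pi}v^2\,dt\le\int_0^{2\pi}(\partial_tv)^2\,dt\le s^2\int_0^{2\pi}|\nabla v|^2\,dt .
$$

Dividing by $s^2$, integrating, and using $s\le|z|\le|x|$, we get

$$
k^2\int\frac{v^2}{|x|^2}\le k^2\int\frac{v^2}{|z|^2}\le\int|\nabla v|^2,\qquad v\in X_k. \tag{4}
$$

Finally, for $a\in F$ and $r>0$ set

$$
v^{a,r}(x)=r^{(N-2)/2}\,v(a+rx).
$$

This rescaling preserves $X_k$, $\|v\|_q$, $\|\nabla v\|_2$ and $\int v^2/|z|^2$.

## 3. Two lemmas

Let $K=\{1\le|z|\le2\}\times[0,1]^{N-4}$.

**Lemma 1.** *Let $v_n\in X_{k_n}$, where the $k_n\ge1$ are arbitrary. Suppose that $\|v_n\|_q=1$ and that $\|\nabla v_n\|_2$ is bounded. Then there are $a_n\in F$ and $r_n>0$ such that a subsequence of $w_n=v_n^{a_n,r_n}$ converges in $L^q(K)$ to a nonzero function.*

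*Proof.* The cells $T=a+rK$, with $r\in\{2^j:j\in\mathbb Z\}$ and $a\in\{0\}\times r\mathbb Z^{N-4}$, partition $\mathbb R^N$ up to a null set. Rescaling the Sobolev inequality on $K$ gives

$$
\|v\|_{L^q(T)}^2\le C\int_T\Big(|\nabla v|^2+\frac{v^2}{|z|^2}\Big),
$$

with $C$ independent of $T$. Summing over the cells and using (4),

$$
1=\sum_T\|v_n\|_{L^q(T)}^q\le 2C\,\|\nabla v_n\|_2^2\ \sup_T\|v_n\|_{L^q(T)}^{q-2}.
$$

So we can choose cells $a_n+r_nK$ for which $\|w_n\|_{L^q(K)}$ is bounded away from zero.

It remains to see that $(w_n)$ is precompact in $L^q(K)$. It is bounded in $D$, hence in $H^1_{\rm loc}$. Take a point of $K$, say with $z_2\neq0$; the case $z_1\ne0$ is the same. Near this point use the smooth coordinates

$$
(\theta,\zeta,s,y)\mapsto(e^{i\theta}\zeta,e^{i\theta}s,y),\qquad\zeta\in\mathbb C,\ s>0.
$$

On a small coordinate box, $w_n$ does not depend on $\theta$, so it is bounded in $H^1$ of a box of dimension $N-1$. In that dimension $q$ is subcritical, since $q<2(N-1)/(N-3)$. Rellich's theorem therefore gives precompactness in $L^q$ on the box. Finitely many boxes cover $K$. ∎

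**Lemma 2.** *Let $k\ge4$. If $W\in X_k$ satisfies $\|W\|_q\le1$ and $-\Delta W=m_k|W|^{q-2}W$ weakly in $\mathbb R^N$, then $W=0$.*

*Proof.* Let $\psi$ be a radial Lipschitz function that is constant outside a compact set. Then $\psi W$ and $\psi^2W$ belong to $X_k$. Testing the equation with $\psi^2W$ and using Hölder's inequality, we get

$$
\begin{aligned}
\|\nabla(\psi W)\|_2^2&=\int|\nabla\psi|^2W^2+m_k\int|W|^{q-2}(\psi W)^2\\
&\le\int|\nabla\psi|^2W^2+m_k\|W\|_{L^q(\{\psi\ne0\})}^{q-2}\,\|\psi W\|_q^2 .
\end{aligned}\tag{5}
$$

We apply this twice.

*First, $W\in L^2(\mathbb R^N)$.* Fix $L>0$ with $m_k\|W\|_{L^q(\{|x|>L\})}^{q-2}\le S/2$. For $R>2L$ take $\psi=(\min\{|x|,R\}-L)_+$. By Sobolev's inequality, the last term of (5) is at most $\frac12\|\nabla(\psi W)\|_2^2$. Also $\psi\ge|x|/2$ for $2L<|x|<R$. Using (4) and $k^2\ge16$, we obtain

$$
2\int_{2L<|x|<R}W^2\le\frac{k^2}2\int\frac{(\psi W)^2}{|x|^2}\le\frac12\|\nabla(\psi W)\|_2^2\le\int_{L<|x|<R}W^2 .
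$$

Thus $\int_{2L<|x|<R}W^2\le\int_{L<|x|<2L}W^2$ for every $R>2L$, and so $W\in L^2$.

*Second, $W=0$.* Fix a radial $\eta\in C_c^\infty(B)$ with $\eta=1$ on $\{|x|\le\frac12\}$, and take $\psi(x)=\eta(x/R)$. Then $f=(\psi W)^{0,R}$ belongs to $Y_k$. Since $\delta^{-2}\ge4$ in $B$, the definition of $m_k$ gives

$$
m_k\|\psi W\|_q^2\le Q(f)\le\|\nabla(\psi W)\|_2^2-\frac{4\mu}{R^2}\|\psi W\|_2^2 .
$$

Insert (5) and use $\|W\|_q\le1$. The terms containing $m_k$ cancel, leaving

$$
4\mu\int_{|x|<R/2}W^2\le R^2\int|\nabla\psi|^2W^2\le\|\nabla\eta\|_\infty^2\int_{|x|>R/2}W^2 .
$$

The right side tends to $0$ as $R\to\infty$. Since $\mu>0$, we conclude that $W=0$. ∎

## 4. Proof of the theorem

Fix $k\ge4$ and write $m=m_k$. Choose $v_n\in Y_k$ with $\|v_n\|_q=1$ and $\varepsilon_n:=(Q(v_n)-m)^{1/2}\to0$. By (2), $\|\nabla v_n\|_2$ is bounded.

**Step 1. The $v_n$ are approximate solutions.** On $H_0^1(B)$ consider the symmetric bilinear form

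$$
A_n(f,g)=\int_B\big(\nabla f\cdot\nabla g-\mu\delta^{-2}fg-m|v_n|^{q-2}fg\big).
$$

For $f\in Y_k$, Hölder's inequality gives

$$
0\le Q(f)-m\|f\|_q^2\le A_n(f,f)\le\|\nabla f\|_2^2 .
$$

Moreover $A_n(v_n,v_n)=\varepsilon_n^2$. By the Cauchy–Schwarz inequality for nonnegative forms,

$$
|A_n(v_n,f)|\le\varepsilon_n\|\nabla f\|_2 \tag{6}
$$

for all $f\in Y_k$. The same bound holds for every $f\in C_c^\infty(B)$. Indeed, the average

$$
\bar f=\frac1{4\pi k}\sum_{j=1}^{2k}(-1)^j\int_0^{2\pi}f\circ\rho_\theta\circ\sigma^j\,d\theta
$$

belongs to $Y_k$ and satisfies $\|\nabla\bar f\|_2\le\|\nabla f\|_2$. A change of variables and the symmetry of $v_n$ give $A_n(v_n,\bar f)=A_n(v_n,f)$.

**Step 2. Passing to the limit.** Take $w_n=v_n^{a_n,r_n}$ from Lemma 1. Along a subsequence, $w_n\to W$ weakly in $X_k$, almost everywhere and, by Rellich's theorem, in $L^{q-1}_{\rm loc}$. We have $\|W\|_q\le1$, and $W\ne0$ by Lemma 1.

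The rescaling replaces $B$ by $\{\delta_n>0\}$ and $\delta$ by

$$
\delta_n(x)=\frac{\delta(a_n+r_nx)}{r_n}=c_n-a_n\cdot x-\frac{r_n}2|x|^2,\qquad\text{where }\ |a_n|^2+2c_nr_n=1 .
$$

For large $n$, $w_n$ is not zero on $K$, so there is $x_n\in K$ with $a_n+r_nx_n\in B$. The $z$-component of this point has length at least $r_n$, so $r_n<1$. It follows that $a_n$ is bounded. Then $\delta_n(x_n)>0$ shows that $c_n$ is bounded below. We may therefore assume that

$$
a_n\to a\in F,\qquad r_n\to r\ge0,\qquad c_n\to c\in\mathbb R\cup\{+\infty\}.
$$

Thus $\delta_n$ tends locally uniformly to $\delta_\infty(x)=c-a\cdot x-\frac r2|x|^2$. Put $\Omega=\{\delta_\infty>0\}$. If $c=+\infty$, this means that $\Omega=\mathbb R^N$ and $\delta_\infty^{-2}=0$.

Any $f\in C_c^\infty(\Omega)$ is supported in $\{\delta_n>0\}$ for large $n$. So (6) rescales to

$$
\Big|\int\big(\nabla w_n\cdot\nabla f-\mu\delta_n^{-2}w_nf-m|w_n|^{q-2}w_nf\big)\Big|\le\varepsilon_n\|\nabla f\|_2 .
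$$

Letting $n\to\infty$ gives

$$
-\Delta W-\mu\delta_\infty^{-2}W=m|W|^{q-2}W\qquad\text{weakly in }\Omega. \tag{7}
$$

Since $W\ne0$, Lemma 2 excludes $c=+\infty$. Hence $c$ is finite and $|a|^2+2cr=1$.

**Step 3. The limit gives a solution of (1).** The space $(\Omega,\delta_\infty^{-2}dx^2)$ is a ball model of $\mathbb H^N$ if $r>0$, and a half-space model if $r=0$. An isometry $\Phi$ onto $(B,\delta^{-2}dx^2)$ is given by

$$
\Phi(x)=a+rx\quad(r>0),\qquad\quad\Phi(x)=a+\frac{2(x-b)}{|x-b|^2},\ \ b=(c+1)a\quad(r=0).
$$

Indeed, $\Phi$ is a Möbius map with conformal factor $r$ or $2|x-b|^{-2}$, respectively, and $\delta\circ\Phi$ equals this factor times $\delta_\infty$. Since $a\in F$, the map $\Phi$ commutes with $\rho_\theta$ and $\sigma$.

Because $w_n$ vanishes where $\delta_n\le0$, the limit $W$ vanishes almost everywhere outside $\Omega$. So $W$ is nonzero in $\Omega$. By Fatou's lemma and Hardy's inequality,

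$$
\int_\Omega\delta_\infty^{-2}W^2\le\liminf_{n\to\infty}\int_B\delta^{-2}v_n^2<\infty .
$$

Put $U=\delta_\infty^{(N-2)/2}W$ on $\Omega$. The square of its hyperbolic $H^1$ norm is

$$
\int_\Omega\Big(\Big|\nabla W+\frac{N-2}{2}\,\frac{W\nabla\delta_\infty}{\delta_\infty}\Big|^2+\frac{W^2}{\delta_\infty^2}\Big).
$$

This is finite, because $|\nabla\delta_\infty|=|a+rx|\le1$ in $\Omega$. By (7) and conformal covariance,

$$
u_k=m^{1/(q-2)}\,U\circ\Phi^{-1}\in H^1(\mathbb H^N)
$$

is a nonzero weak solution of (1). It satisfies $u_k\circ\rho_\theta=u_k$ and $u_k\circ\sigma=-u_k$.

**Step 4. Change of sign and nonradiality.** Since $u_k\ne0$ and $u_k\circ\sigma=-u_k$, the solution changes sign.

Suppose that $u_k$ is radial about a point $o$. If $\sigma o=o$, then $u_k=u_k\circ\sigma=-u_k$, which is impossible. Otherwise $u_k=-u_k\circ\sigma$ is also radial about the different point $\sigma^{-1}o$. The radial directions from these two points are linearly independent off the geodesic through them, so $\nabla u_k=0$ almost everywhere. This is impossible for a sign-changing function.

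**Step 5. The energies are unbounded.** The function $v=\delta^{-(N-2)/2}u_k\in Y_k\setminus\{0\}$ solves (3). Testing with $v$ gives $\|v\|_q^q=Q(v)\ge m_k\|v\|_q^2$. Since $q/(q-2)=N/2$,

$$
\int_{\mathbb H^N}|u_k|^q\,dV=\|v\|_q^q\ge m_k^{N/2}.
$$

It remains to show that $m_k\to\infty$. If not, (2) gives integers $k_n\to\infty$ and functions $v_n\in Y_{k_n}$ with $\|v_n\|_q=1$ and $\|\nabla v_n\|_2$ bounded. By (4), the rescaled functions $w_n$ of Lemma 1 satisfy

$$
\int_Kw_n^2\le4\int\frac{w_n^2}{|z|^2}\le\frac4{k_n^2}\|\nabla v_n\|_2^2\longrightarrow0 .
$$

So no subsequence has a nonzero limit in $L^q(K)$, contrary to Lemma 1. This proves the theorem. ∎
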